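\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}
\def\dev{\operatorname{div}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{On the Kac model for the Landau equation:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miot, Pulvirenti and Saffirio \cite{MPS} on the convergence of a Kac-type particle system to the Landau hierarchy with Coulomb singularity. One exponential estimate for the dual equation both confines the marginals to a compact set and removes the singularity. The entropy of the $N$-particle system is used only at time zero.
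\end{abstract}

\section{Introduction}

Kac \cite{Kac} proposed to derive the homogeneous Boltzmann equation from a random dynamics of $N$ velocities undergoing binary collisions. The analogous model for the Landau equation with Coulomb interaction was studied by Miot, Pulvirenti and Saffirio \cite{MPS}. They proved that its marginals converge, along a subsequence, to a weak solution of the Landau hierarchy. The purpose of this note is to prove their theorem, under the same hypotheses, by a simpler argument.

We first recall the model. For $w\in\R^3\setminus\{0\}$ let
\[
a(w)=\frac1{|w|}\Big(\mathbb I-\frac{w\otimes w}{|w|^2}\Big).
\]
For $\delta>0$ let $\chi_\delta$ be any smooth radial function on $\R^3$, with values in $[0,1]$, which equals $1$ for $|w|\le\delta$ and $0$ for $|w|\ge2\delta$. We set
\[
a_\delta=(1-\chi_\delta)\,a,\qquad a^N=(1-\chi_{1/N})\,a .
\]
Write $V_N=(v_1,\dots,v_N)\in\R^{3N}$. To an even $3\times3$ matrix field $m$ we associate the pair operators
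\[
L_{k,l}[m]=\nabla_{k,l}\cdot\big(m(v_k-v_l)\nabla_{k,l}\big),\qquad \nabla_{k,l}=\nabla_{v_k}-\nabla_{v_l}.
\]
The master equation of \cite{MPS} is
\begin{equation}\label{master}
\partial_tW^N=L^NW^N,\qquad
L^N=\frac1N\sum_{k<l}L_{k,l}[a^N]+\frac1N\Delta=\dev(B^N\nabla),
\end{equation}
where the symmetric matrix $B^N(V_N)$ is given, for $\xi=(\xi_1,\dots,\xi_N)\in\R^{3N}$, by
\begin{equation}\label{B}
\xi\cdot B^N\xi=\frac1N\sum_{k<l}(\xi_k-\xi_l)\cdot a^N(v_k-v_l)(\xi_k-\xi_l)+\frac{|\xi|^2}N .
\end{equation}
The initial data are assumed to satisfy the following conditions:
\begin{enumerate}
\item $W^N(0)$ is a probability density, invariant under permutations of the velocities;
\item for some $C$ independent of $N$,
\[
\int W^N(0)\log W^N(0)\le CN,\qquad \int W^N(0)\,|V_N|^2\le CN .
\]
\end{enumerate}
We denote by $f_j^N(t)$ the marginal of $W^N(t)$ in the variables $v_1,\dots,v_j$. The expected limit equations form the \emph{Landau hierarchy}
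\begin{equation}\label{hierarchy}
\partial_tf_j=C_{j+1}f_{j+1},\qquad
C_{j+1}f_{j+1}=\sum_{k=1}^j\nabla_{v_k}\cdot\int dv_{j+1}\,a(v_k-v_{j+1})\nabla_{k,j+1}f_{j+1}.
\end{equation}

As in \cite{MPS}, the singular operator $C_{j+1}$ is understood as the limit of the operators $C_{j+1}^\delta$ obtained by replacing $a$ with $a_\delta$. These are defined on measures by two integrations by parts. Namely, writing $\pair f\varphi=\int f\varphi$, for $\varphi\in C_c^2(\R^{3j})$ we have
\[
\int\varphi\,C^\delta_{j+1}f_{j+1}=\pair{f_{j+1}}{A_\delta\varphi},\qquad
A_\delta\varphi=\sum_{k=1}^jL_{k,j+1}[a_\delta]\varphi .
\]
Since $a_\delta$ and its derivatives are bounded, $A_\delta\varphi$ is continuous on $\R^{3(j+1)}$ and
\begin{equation}\label{Abound}
\|A_\delta\varphi\|_\infty\le C(j,\delta)\|\varphi\|_{C^2}.
\end{equation}
Let $\mathcal M(j)$ be the space of probability measures on $\R^{3j}$ with the topology of weak convergence.

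\begin{theorem}[\cite{MPS}]\label{thm:main}
There are a sequence $N_k\to\infty$ and densities $f_j(t)$, $j\ge1$, $t\ge0$, with the following properties for every $j$ and every $T>0$.
\begin{enumerate}
\item[(i)] $f_j\in L^\infty([0,T];L^1)\cap C^0([0,T];\mathcal M(j))$, and $f_j(t)$ has unit mass and bounded energy and entropy.
\item[(ii)] $f_j^{N_k}(t)\to f_j(t)$ in $\mathcal M(j)$, uniformly for $t\in[0,T]$.
\item[(iii)] For every $t>0$ and $\varphi\in C_c^2(\R^{3j})$ the limit
\[
\int_0^tds\int\varphi\,C_{j+1}f_{j+1}(s):=\lim_{\delta\to0}\int_0^tds\int\varphi\,C^\delta_{j+1}f_{j+1}(s)
\]
exists and equals $\int\varphi f_j(t)-\int\varphi f_j(0)$.
\end{enumerate}
\end{theorem}

The proof in \cite{MPS} follows Villani's construction of H-solutions \cite{V}. It establishes the energy balance, the H-theorem and a bound on the entropy production of each pair of particles, and it passes to the marginals by subadditivity of the entropy. The entropy production is then used three times: for each of the two operators in the $N$-particle hierarchy, and for the error due to the cut-off.

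Here all these steps are replaced by Lemma \ref{lemma:dual}, whose proof consists in one integration by parts and the completion of a square. Two choices of test function in that lemma give the two bounds we need, and time equicontinuity follows from them. We compute only with smooth bounded solutions of the dual equation. Thus $W^N$ is never differentiated, and no entropy identity has to be justified for $L^1$ data.

We conclude the introduction with some comments on earlier work. The splitting at distance $\delta$, the use of Ascoli's theorem, and the observation that exchanging two particles gains a factor $|v_k-v_l|$ come from \cite{V,MPS}. Lemma \ref{lemma:dual} is a dual counterpart of entropy dissipation. It is an elementary form of the argument, familiar in hydrodynamic limits, which combines the entropy inequality with a Feynman--Kac bound \cite{KOV,KL}. The test function in Proposition \ref{prop:entropy} is the usual one for proving superadditivity of relative entropy. The dual Kac--Landau equation and symmetrized test functions also appear, for a different purpose, in the work of Feng and Wang \cite{FW}, which builds on \cite{BDJ}.

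Stronger conclusions are now known for more regular data. Carrillo and Guo \cite{CG} derived the hierarchy from the model without regularization. Propagation of chaos was proved by Feng and Wang \cite{FW} and by Tabary \cite{T}, and with a rate in \cite{FW2}. These results require factorized data with finite Fisher information, so they do not contain Theorem \ref{thm:main}; see also the example at the end of this note.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}

\noindent\textbf{Notations.}
$C_b^\infty$ denotes the smooth functions that are bounded together with all their derivatives, and $\gamma_n$ is the standard Gaussian density on $\R^{3n}$. A function of $v_1,\dots,v_j$ is also regarded as a function of $V_N$. For $\mu\in\mathcal M(n)$, the relative entropy is $H(\mu|\gamma_n)=\int\mu\log(\mu/\gamma_n)$ if $\mu$ has a density, and $+\infty$ otherwise. By assumption 2 there is a constant $K\ge1$ such that, for all $N$,
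\begin{equation}\label{initial}
H(W^N(0)|\gamma_N)\le(K-1)N .
\end{equation}

Besides Ascoli's theorem, we use two textbook facts. The first is the variational formula
\begin{equation}\label{Gibbs}
H(\mu|\gamma_n)=\sup_{g\text{ bounded, continuous}}\big\{\pair\mu g-\log\pair{\gamma_n}{e^g}\big\},
\end{equation}
together with the compactness in $\mathcal M(n)$ of the sets $\{\mu:H(\mu|\gamma_n)\le c\}$ \cite[Lemma 1.4.3]{DE}. By mollification, the supremum may be restricted to $g\in C_b^\infty$.

The second is linear parabolic theory at fixed $N$ (\cite[Chapter 1]{F}, \cite[Chapter IV]{LSU}). The matrix $B^N$ has entries in $C_b^\infty$ and $B^N\ge\mathbb I/N$. Hence $e^{tL^N}$ is given by a symmetric probability kernel, and $W^N(t)=e^{tL^N}W^N(0)$. This density is invariant under permutations, because $L^N$ commutes with them. For $g,h\in C_b^\infty(\R^{3N})$, the problem
\begin{equation}\label{dual}
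\partial_tu=L^Nu+h,\qquad u(0)=g
\end{equation}
has the unique bounded solution $u(t)=e^{tL^N}g+\int_0^te^{sL^N}h\,ds$. The functions $u$, $\partial_tu$, $\nabla u$, $\nabla^2u$ are continuous and bounded on each strip $[0,T]\times\R^{3N}$. The symmetry of the kernel gives
\begin{equation}\label{duality}
\pair{W^N(0)}{u(t)}=\pair{W^N(t)}g+\int_0^tds\,\pair{W^N(s)}h .
\end{equation}

\begin{lemma}\label{lemma:dual}
Let $E(V_N)$ be a symmetric matrix with entries in $C_b^\infty$ such that $0\le E\le B^N$. For all $g,G\in C_b^\infty(\R^{3N})$ and $0\le t\le N/3$,
\begin{multline*}
\pair{W^N(t)}g+\int_0^tds\,\pair{W^N(s)}{\dev(E\nabla G)}\\
\le KN+\log\pair{\gamma_N}{e^g}+\frac t4\,\|\nabla G\cdot E\nabla G\|_\infty .
\end{multline*}
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{dual} with $h=\dev(E\nabla G)$, and set
\[
\psi=u+\log\gamma_N,\qquad Z(t)=\int e^{\psi(t)}=\pair{\gamma_N}{e^{u(t)}}.
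\]
Since $a^N(w)w=0$, the pair operators annihilate $\log\gamma_N$, so $L^N\log\gamma_N=-3$. Therefore $\partial_t\psi=3+\dev(B^N\nabla\psi+E\nabla G)$. We integrate by parts, which is allowed by the Gaussian decay of $e^\psi$:
\[
Z'=3Z-\int e^\psi\big(\nabla\psi\cdot B^N\nabla\psi+\nabla\psi\cdot E\nabla G\big)
\le\Big(3+\frac14\|\nabla G\cdot E\nabla G\|_\infty\Big)Z .
\]
The inequality follows from $B^N\ge E$ and $(p+\frac q2)\cdot E(p+\frac q2)\ge0$, with $p=\nabla\psi$ and $q=\nabla G$. Consequently
\[
\log Z(t)\le\log\pair{\gamma_N}{e^g}+3t+\frac t4\|\nabla G\cdot E\nabla G\|_\infty .
\]
By \eqref{duality}, the quantity to be estimated is $\pair{W^N(0)}{u(t)}$. By \eqref{Gibbs} and \eqref{initial}, it is at most $(K-1)N+\log Z(t)$. Since $3t\le N$, the lemma follows.
\end{proof}

\subsection{Basic estimates}

In this subsection $1\le j<N$ and $0\le t\le N/3$. We apply the lemma first with $G=0$, and then with $g=0$.

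\begin{proposition}\label{prop:entropy}
The marginal $f_j^N(t)$ belongs to the compact set
\[
\mathcal K_j=\{\mu\in\mathcal M(j):H(\mu|\gamma_j)\le2jK\}.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in C_b^\infty(\R^{3j})$ and $n=\lfloor N/j\rfloor\ge N/(2j)$. Lemma \ref{lemma:dual} with $E=0$, $G=0$ and $g=\sum_{i=0}^{n-1}\varphi(v_{ij+1},\dots,v_{ij+j})$ reads
\[
n\pair{f_j^N(t)}\varphi\le KN+n\log\pair{\gamma_j}{e^\varphi}.
\]
Divide by $n$ and use \eqref{Gibbs}.
\end{proof}

\begin{proposition}\label{prop:close}
Let $R=\frac1N\sum_{k<l}L_{k,l}[\chi_\delta a^N]$ be the part of $L^N$ due to close pairs. If $\varphi\in C_c^\infty(\R^{3j})$ and $M$ is the Lipschitz constant of $\nabla\varphi$, then
\[
\Big|\int_0^tds\,\pair{W^N(s)}{R\varphi}\Big|\le jM\sqrt{2Kt\delta}.
\]
\end{proposition}

\begin{proof}
Both $W^N$ and $R$ are invariant under permutations. We may therefore replace $\varphi$ by its average
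\[
\Phi(V_N)=\frac1{N!}\sum_{\sigma\in S_N}\varphi(v_{\sigma(1)},\dots,v_{\sigma(j)}).
\]
Only a proportion $j/N$ of the terms involve $v_k$, so $\nabla_{v_k}\Phi$ has Lipschitz constant at most $jM/N$. Let $V_N^{k,l}$ be $V_N$ with $v_k$ and $v_l$ exchanged. By symmetry $\nabla_{v_l}\Phi(V_N)=(\nabla_{v_k}\Phi)(V_N^{k,l})$, whence
\[
|\nabla_{k,l}\Phi(V_N)|\le\frac{jM}N\,|V_N-V_N^{k,l}|=\frac{\sqrt2\,jM}N\,|v_k-v_l| .
\]
We have $R=\dev(E\nabla)$ with
\[
\xi\cdot E\xi=\frac1N\sum_{k<l}(\xi_k-\xi_l)\cdot(\chi_\delta a^N)(v_k-v_l)(\xi_k-\xi_l),
\]
and $0\le E\le B^N$ by \eqref{B}. The matrix $(\chi_\delta a^N)(w)$ has norm at most $1/|w|$ and vanishes for $|w|\ge2\delta$. Hence
\begin{equation}\label{gain}
\nabla\Phi\cdot E\nabla\Phi\le\frac1N\cdot\frac{N^2}2\cdot\frac{2j^2M^2}{N^2}\cdot2\delta=\frac{2j^2M^2\delta}N .
\end{equation}
Apply Lemma \ref{lemma:dual} with $g=0$ and $G=\pm\lambda N\Phi$, where $\lambda>0$, and divide by $\lambda N$:
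\[
\Big|\int_0^tds\,\pair{W^N(s)}{R\Phi}\Big|\le\frac K\lambda+\frac\lambda2\,j^2M^2t\delta .
\]
It remains to take the infimum over $\lambda$.
\end{proof}

\subsection{Convergence}

Fix $j$, $T$ and $\varphi\in C_c^\infty(\R^{3j})$, and consider only $N\ge\max(j+1,3T)$. Formula \eqref{duality} with $u\equiv\varphi$ and $h=-L^N\varphi$ gives
\begin{equation}\label{weak}
\pair{f_j^N(t)-f_j^N(0)}\varphi=\int_0^tds\,\pair{W^N(s)}{L^N\varphi}.
\end{equation}
If $N\ge2/\delta$, then $(1-\chi_\delta)a^N=a_\delta$, so that
\[
L^N\varphi=R\varphi+\frac1N\sum_{k<l}L_{k,l}[a_\delta]\varphi+\frac1N\Delta\varphi .
\]
The pairs with $k>j$ give zero. The pairs with $l\le j$ and the Laplacian give a function bounded by $C(\varphi,\delta)/N$. By symmetry, the pairs with $k\le j<l$ contribute $\frac{N-j}N\pair{f_{j+1}^N}{A_\delta\varphi}$ to $\pair{W^N}{L^N\varphi}$. Thus Proposition \ref{prop:close} yields, for $t\le T$ and $N\ge2/\delta$,
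\begin{equation}\label{approx}
\Big|\pair{f_j^N(t)-f_j^N(0)}\varphi-\int_0^tds\,\pair{f_{j+1}^N(s)}{A_\delta\varphi}\Big|
\le jM\sqrt{2KT\delta}+\frac{C(\varphi,\delta,T)}N .
\end{equation}

The functions $t\mapsto\pair{f_j^N(t)}\varphi$ are therefore equicontinuous on $[0,T]$. Indeed, given $\varepsilon>0$, choose first $\delta$ and then $N_0\ge2/\delta$ so that the right-hand side of \eqref{approx} is at most $\varepsilon$ for $N\ge N_0$. For these $N$, each function lies within $\varepsilon$ of a function with Lipschitz constant $\|A_\delta\varphi\|_\infty$. The finitely many remaining functions are Lipschitz by \eqref{weak}.

The topology of $\mathcal M(j)$ is induced by countably many test functions in $C_c^\infty$, and the curves $f_j^N$ take values in the compact set $\mathcal K_j$. Ascoli's theorem and a diagonal extraction over $j,T\in\mathbb N$ give a sequence $N_k$ and continuous curves $f_j:[0,\infty)\to\mathcal K_j$ satisfying (ii).

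Every $f\in\mathcal K_j$ is a probability density. Taking $g=\min(|V_j|^2/4,n)$ in \eqref{Gibbs} and letting $n\to\infty$, we find
\[
\frac14\int f\,|V_j|^2\le2jK+\frac{3j}2\log2 .
\]
So the energy is bounded on $\mathcal K_j$, and hence so is the entropy $\int f\log f=H(f|\gamma_j)+\int f\log\gamma_j$. Finally, $t\mapsto f_j(t)$ is measurable with values in $L^1$, being the pointwise limit of its mollifications in velocity, which are continuous in $L^1$. This proves (i).

\subsection{End of the proof}

Keep $\delta$ fixed and let $N=N_k\to\infty$ in \eqref{approx}, with $T=t$. Since $A_\delta\varphi$ is bounded and continuous, (ii) and dominated convergence give
\begin{equation}\label{final}
\Big|\int\varphi f_j(t)-\int\varphi f_j(0)-\int_0^tds\int\varphi\,C_{j+1}^\delta f_{j+1}(s)\Big|\le jM\sqrt{2Kt\delta}.
\end{equation}
By \eqref{Abound}, both sides are continuous in $\varphi$ for the $C^2$ norm. So \eqref{final} extends by mollification to every $\varphi\in C_c^2(\R^{3j})$. Letting $\delta\to0$ shows at once that the limit in (iii) exists and that it has the stated value. Theorem \ref{thm:main} is proved. \qed

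\medskip

We close with two comments, which are not needed for the proof. First, the strength of the singularity enters only in \eqref{gain}. If the factor $|w|^{-1}$ in $a$ is replaced by $|w|^{-\alpha}$ with $0\le\alpha<2$, the same proof applies, with an error of order $\delta^{1-\alpha/2}$ in \eqref{final}.

Second, under the present hypotheses one cannot argue by proving that the Coulomb singularity is integrable against $f_2$. Let $m_\theta$ be the centered Maxwellian on $\R^3$ with temperature $\theta$. The data $W^N(0)=\sum_{n\ge1}2^{-n}m_{4^{-n}}^{\otimes N}$ satisfy assumptions 1 and 2, the entropy bound following from convexity. The pair operators annihilate functions of $|V_N|$, so $W^N(t)$ is obtained by adding $2t/N$ to each temperature. In the limit, $f_2(t)=\sum_{n\ge1}2^{-n}m_{4^{-n}}^{\otimes2}$ for every $t$, and for some $c>0$
\[
\int dv_1\,dv_2\,\frac{f_2(v_1,v_2,t)}{|v_1-v_2|}=c\sum_{n\ge1}2^{-n}\,2^n=+\infty .
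\]

\end{document}
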